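\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathrm{e}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ASym}{ASym}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\bf An elementary derivation of the boundary emptiness formation
probabilities at $\boldsymbol{\Delta=-\frac12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morin-Duchesne, Hagendorf and Cantini found product formulas for the sums of those groundstate components of the XXZ chain at $\Delta=-\frac12$ whose first $m$ spins point up. We give a short proof of these formulas, which treats the three groundstates and all values of $m$ together. The sums are written as determinants of constant terms in one variable. A Pl\"ucker relation and an integration by parts then give two recurrence relations that determine them.
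\end{abstract}

\noindent\textbf{Keywords:} XXZ spin chain, emptiness formation probability, constant terms, bilinear recurrence relations

\tableofcontents

\section{Introduction}

At the anisotropy $\Delta=-\frac12$, several groundstate correlation functions of the XXZ spin chain are finite products of ratios of integers, even for chains of finite length \cite{RS1,RS2,BGN}. The best-known example is the emptiness formation probability, computed in \cite{KMST} for the infinite chain and in \cite{C} for finite chains. It is quadratic in the groundstate components. Morin-Duchesne, Hagendorf and Cantini \cite{MHC} introduced a linear counterpart, the \textit{boundary emptiness formation probability}, which describes a polarised segment on the free end of a semi-infinite cylinder in the six-vertex model. The purpose of this article is to give a simpler proof of their main theorem.

The theorem concerns three groundstates $|\psi^\mu_N\rangle$, labelled by the length $N$ and the magnetisation $\mu$. For $N=2n+1$, the twist angle is $\phi=0$ and $\mu=\pm1$. For $N=2n$, the twist angle is $\phi=-\frac\pi3$ and $\mu=0$. Each vector is normalised so that its component $\up\cdots\up\dn\cdots\dn$ equals one. The boundary emptiness formation probability is the ratio $C^\mu_{N,m}/C^\mu_{N,0}$ of the overlaps
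\begin{equation}
  C^\mu_{N,m}=\sum_{\alpha_{m+1},\dots,\alpha_N\in\{\up,\dn\}}
  (\psi^\mu_N)_{\up\cdots\up\,\alpha_{m+1}\cdots\alpha_N}.
\end{equation}

\begin{theorem}[\cite{MHC}]\label{thm:main}
For $n\ge1$ and $0\le m\le N$, we have
\begin{subequations}\label{eq:main}
\begin{align}
C^{0}_{2n,m}&=\eE^{\ir\pi(n-m)/6}\frac{3^{(n-m)/2}}{2^{m(m-1)/2}}
 \prod_{k=0}^{m-1}\prod_{j=0}^k\frac{(2j+k+2)(2j+n-k)}{(2j+1)(2j+2n-k)}
 \prod_{\ell=0}^{n-1}\frac{(3\ell+1)!}{(n+\ell)!},\\
C^{+}_{2n+1,m}&=\frac1{3^m2^{m(m-1)/2}}
 \prod_{k=0}^{m-1}\prod_{j=0}^k\frac{(2j+k+3)(2j+n+1-k)}{(2j+1)(2j+2n+1-k)}
 \prod_{\ell=0}^{n}\frac{(3\ell)!}{(n+\ell)!},\\
C^{-}_{2n+1,m}&=\frac1{3^m2^{m(m-1)/2}}
 \prod_{k=0}^{m-1}\prod_{j=0}^k\frac{(2j+k+3)(2j+n-k)}{(2j+1)(2j+2n+1-k)}
 \prod_{\ell=0}^{n}\frac{(3\ell)!}{(n+\ell)!}.
\end{align}
\end{subequations}
\end{theorem}

The proof in \cite{MHC} builds six inhomogeneous scalar products from solutions of the quantum Knizhnik-Zamolodchikov and boundary Yang-Baxter equations. One of them is identified with a block determinant by interpolation. Six separate homogeneous limits are then computed, using an evaluation of staircase Schur polynomials and identities for the Barnes function. For even $N$, there is another route. In the basis of link patterns, $C^0_{2n,m}$ is proportional to the probability that no two of $m$ consecutive points are connected in the $O(1)$ loop model. A formula for this probability was conjectured in \cite{MNGB}. Fonseca and Zinn-Justin \cite{FZ} proved it by a reduction to Krattenthaler's generalised enumeration of totally symmetric self-complementary plane partitions \cite{K}.

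Our proof works directly with the homogeneous chain. It starts from the known expression of the groundstate components as coefficients of a polynomial \cite{RSZ,ZD}. We sum these coefficients with an identity of Fischer and H\"ongesberg \cite{FH}, for which we include a short proof, and arrive at a single determinant formula for all the overlaps. The main new observation is that the three families of determinants should be evaluated together. A three-term Pl\"ucker relation leads from $\mu=+1$ to $\mu=0$ and from $\mu=0$ to $\mu=-1$, and an integration by parts leads from $\mu=-1$ back to $\mu=+1$. This cycle determines all the overlaps from trivial initial values. No enumeration result is needed, and the sum rules at $m=0$ come out of the same induction. (Bilinear recurrences of a different form occur in the loop model with open boundaries \cite{GPZ}.)

The article is organised as follows. In Section~\ref{sec:chain}, we write the overlaps as sums of coefficients. In Section~\ref{sec:det}, we turn these sums into determinants. In Section~\ref{sec:rec}, we derive the recurrence relations and prove Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains concluding remarks. For completeness, Appendix~\ref{app} proves the known formula for the components.

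\section{The groundstates and their overlaps}\label{sec:chain}

In this section, we fix our conventions, state the formula for the groundstate components and apply it to the overlaps.

\paragraph{The Hamiltonian.} With $\sigma^\pm=\frac12(\sigma^x\pm\ir\sigma^y)$, the Hamiltonian of \cite{MHC} at $\Delta=-\frac12$ reads
\begin{equation}\label{eq:H}
  H=-\sum_{i=1}^N\Big(\sigma^+_i\sigma^-_{i+1}+\sigma^-_i\sigma^+_{i+1}
  -\tfrac14\sigma^z_i\sigma^z_{i+1}\Big),\qquad
  \sigma^\pm_{N+1}=\eE^{\pm2\ir\phi}\sigma^\pm_1,\quad\sigma^z_{N+1}=\sigma^z_1 .
\end{equation}
In each of the three sectors, the groundstate energy is $-\frac{3N}4$ and its eigenspace is one-dimensional \cite{DZZ,HL}. As in \cite{MHC}, this fact and the normalisation define $|\psi^\mu_N\rangle$.

\paragraph{Notations.} We write $r$ for the number of up spins and set
\begin{equation}
  d=1-\mu\in\{0,1,2\},\qquad\text{so that}\qquad N=2r-1+d.
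\end{equation}
To each sector we attach a polynomial of degree $d$, with leading coefficient $t=\eE^{-\ir\phi}$:
\begin{equation}
  w_0(u)=1,\qquad w_1(u)=1+\eE^{\ir\pi/3}u,\qquad w_2(u)=1+u+u^2.
\end{equation}
The coefficient of $u_1^{k_1}\cdots u_s^{k_s}$ in $f$ is denoted by $[u^k]f$, and the constant term by $\CT[f]$. For a polynomial $W$ and $s\ge0$, we define
\begin{equation}\label{eq:G}
  G_s[W]=\prod_{i=1}^sW(u_i)\prod_{1\le i<j\le s}(u_j-u_i)(1+u_j+u_iu_j),
  \qquad
  \Sigma_s[W]=\sum_{k_1<\dots<k_s}[u^k]\,G_s[W].
\end{equation}

\begin{proposition}[Groundstate components]\label{prop:components}
The component of $|\psi^\mu_N\rangle$ with up spins at the sites $k_1+1<\dots<k_r+1$ is $[u^k]\,G_r[w_d]$.
\end{proposition}

This is the homogeneous case of the integral formulas of Razumov, Stroganov and Zinn-Justin \cite{RSZ} for odd $N$, and of Zinn-Justin and Di Francesco \cite{ZD} for even $N$. Appendix~\ref{app} gives a proof in the present conventions.

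\paragraph{The overlaps.} For $r<m\le N$, both sides of \eqref{eq:main} vanish, the right-hand side through its factor with $j=0$ and $k=r$. We may therefore write $r=s+m$ with $s\ge0$. If $W(0)=1$, then
\begin{equation}
  G_r[W](0,u_2,\dots,u_r)=u_2\cdots u_r\,G_{r-1}[(1+u)W](u_2,\dots,u_r).
\end{equation}
Deleting an up spin on the first site thus amounts to multiplying $W$ by $1+u$. After $m$ such steps, we reach the polynomial $G_s[(1+u)^mw_d]$. Its degree in each variable is $N-m-1$, so the bounds on the positions of the remaining up spins hold automatically. Hence
\begin{equation}\label{eq:CSigma}
  C^\mu_{N,m}=\Sigma_s[(1+u)^mw_d].
\end{equation}

\section{A determinant expression for the overlaps}\label{sec:det}

In this section, we express $\Sigma_s[W]$ as a determinant of size $\lfloor s/2\rfloor$, for an arbitrary polynomial $W$.

\subsection{An antisymmetrisation identity}

Let $\ASym$ denote the signed sum over all permutations of $u_1,\dots,u_s$, and let $U=u_1\cdots u_s$. We consider the formal power series
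\begin{equation}
  L(u_1,\dots,u_s)=\ASym\bigg[\prod_{i<j}(1+u_j+u_iu_j)
  \sum_{l_1>\dots>l_s\ge0}u_1^{l_1}\cdots u_s^{l_s}\bigg].
\end{equation}
Let $P=P(u_1,\dots,u_s)$ be the Pfaffian of the matrix with entries $a_{ij}=a(u_i,u_j)$, where
\begin{equation}
  a(u,v)=\frac{(u-v)(1+2uv)}{(1-uv)(u+v+uv)}.
\end{equation}
For odd $s$, this matrix is bordered skew-symmetrically with a last column of ones. The next lemma is the case $w=1$ of \cite[Theorem 1.1]{FH}. We use the same recursion as that article, and check it with the residue theorem.

\begin{lemma}\label{lem:L}
We have $\displaystyle L=P\,\prod_{i}\frac1{1-u_i}\prod_{i<j}(u_i+u_j+u_iu_j)$.
\end{lemma}

\begin{proof}
We use induction on $s$. Both sides equal one for $s=0$. A subscript $k$ on $L$ or $P$ indicates that $u_k$ is omitted. The terms of $L$ with $l_s>0$ add up to $UL$, and therefore
\[
  (1-U)L=\sum_{k=1}^s(-1)^{s-k}L_k\prod_{i\ne k}u_i(1+u_k+u_iu_k).
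\]
It thus suffices to prove that
\begin{equation}\label{eq:Prec}
  (1-U)P=\sum_{k=1}^s(-1)^{s-k}\lambda_kP_k,\qquad
  \lambda_k=(1-u_k)\prod_{i\ne k}\frac{u_i(1+u_k+u_iu_k)}{u_i+u_k+u_iu_k}.
\end{equation}
For generic $u_i$, consider the function
\[
  \omega(z)=\frac1{z(1-z)}\prod_{i=1}^s\frac{u_i(1-u_iz)}{u_i-z}.
\]
Its residues at $0$ and $1$ are $1$ and $-(-1)^sU$. We call $c_j$ its residue at $u_j$. We have $a(u_k,0)=1$ and $a(u_k,1)=-1$. The product $a(u_k,z)\omega(z)$ has only one additional pole, at $z=-u_k/(1+u_k)$, where its residue is $-\lambda_k$. Both functions are $O(z^{-2})$ at infinity, so that
\begin{equation}\label{eq:res}
  \sum_jc_j=(-1)^sU-1,\qquad \lambda_k=1+(-1)^sU+\sum_ja_{kj}c_j.
\end{equation}
Moreover, we have
\[
  \sum_k(-1)^{s-k}P_k=\begin{cases}P&s\text{ odd},\\0&s\text{ even},\end{cases}
  \qquad
  \sum_k(-1)^{s-k}a_{kj}P_k=\begin{cases}0&s\text{ odd},\\-P&s\text{ even}.\end{cases}
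\]
For odd $s$, these are the expansions along the last column of the Pfaffian of $(a_{ij})$, bordered either with ones or with a copy of its column $j$. For even $s$, one borders first with ones and then with a copy of the column $s+1$ or $j$, and expands the resulting vanishing Pfaffian. By \eqref{eq:res}, the sum in \eqref{eq:Prec} is therefore $(1-U)P$ for odd $s$, and $-P\sum_jc_j=(1-U)P$ for even $s$.
\end{proof}

\subsection{The determinant}

From now on, we write $s=2p+\epsilon$ with $\epsilon\in\{0,1\}$. We use the following functions of one variable $u$:
\begin{equation}
  X=2+u+u^{-1},\qquad Y=(4-X)(2X+1),\qquad Z=X-1,\qquad Q=\frac{Z^3}X-\frac{27}4 .
\end{equation}
The additive constant in $Q$ is chosen for later convenience.

\begin{proposition}\label{prop:det}
For each polynomial $W$, we have
\begin{equation}\label{eq:det}
  \Sigma_s[W]=W(1)^\epsilon\Big(\frac32\Big)^p
  \det_{0\le i,j<p}\CT\big[W(u)W(u^{-1})\,Y^\epsilon X^{p+i}Q^j\big].
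\end{equation}
\end{proposition}

\begin{proof}
First, we take a large integer $M$ and set $k_i=M-l_i$ in \eqref{eq:G}. The polynomial $V=\prod_iW(u_i)\prod_{i<j}(u_j-u_i)$ is antisymmetric. Averaging over the permutations of the variables thus gives $\Sigma_s[W]=\frac1{s!}\CT[U^{-M}VL]$. We insert Lemma~\ref{lem:L} and expand the Pfaffian. This writes $L$ as a sum of $s!/(2^pp!)$ power series. By the antisymmetry of $V$, each of them contributes as much as the one with the pairs $\{1,2\},\dots,\{2p-1,2p\}$. Hence
\begin{equation}\label{eq:paired}
  \Sigma_s[W]=\frac1{2^pp!}\CT\bigg[\frac{U^{-M}f}{(1-u_s)^\epsilon}
  \prod_{b=1}^pE(u_{2b-1},u_{2b})\bigg],
\end{equation}
where
\[
  E(u,v)=\frac{(v-u)(1+2uv)}{1-uv}\Big(\frac u{1-u}-\frac v{1-v}\Big),\qquad
  f=\prod_iW(u_i)\ {\prod_{i<j}}'(u_j-u_i)(u_i+u_j+u_iu_j).
\]
The prime means that the $p$ pairs are omitted. The polynomial $f$ is symmetric within each pair.

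Second, we remove one variable from each pair. For a polynomial $g(v)$ of degree at most $M$, the constant term in $v$ of $(uv)^{-M}g(v)/(1-uv)$ is $g(u^{-1})$. For a symmetric polynomial $g(u,v)$ and large $M$, the two terms of $E$ contribute equally and we find
\[
  \CT\big[(uv)^{-M}g(u,v)E(u,v)\big]
  =6\CT\big[(1+u)\,g(u,u^{-1})\big]=3\CT\big[Xg(u,u^{-1})\big].
\]
Each pair in \eqref{eq:paired} is therefore specialised to $(u,u^{-1})$ and produces a factor $3X$. Likewise, for odd $s$, the unpaired variable $u_s$ is set to $1$.

Third, we compute the specialised polynomial $f$. The factors that link the pair $(u,u^{-1})$ to the unpaired variable give $\prod_\pm(1-u^{\pm1})(1+2u^{\pm1})=Y$. For a second pair $(v,v^{-1})$, let $X'$ and $Q'$ be the values of $X$ and $Q$ at $v$. From $\prod_\pm(u+v^{\pm1}+uv^{\pm1})=1+X'u(1+u)$, we see that the factors linking the two pairs give
\[
  (X'-X)^2\big(1+XX'(X+X'-3)\big)=XX'\,(X'-X)(Q'-Q).
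\]
Calling the remaining variables $u_1,\dots,u_p$, we obtain
\[
  \Sigma_s[W]=\frac{3^pW(1)^\epsilon}{2^pp!}
  \CT\bigg[\prod_{b=1}^pW(u_b)W(u_b^{-1})Y_b^\epsilon X_b^p
  \prod_{b<c}(X_c-X_b)(Q_c-Q_b)\bigg].
\]
The last product consists of two Vandermonde determinants. Expanding them, as in Andr\'eief's identity, yields \eqref{eq:det}.
\end{proof}

For $W=(1+u)^mw_d$, we have $W(u)W(u^{-1})=tX^mZ^d$ and $W(1)=t^{1/2}2^m3^{d/2}$, where $t^{1/2}=\eE^{-\ir\phi/2}$. Equation \eqref{eq:CSigma} therefore becomes
\begin{equation}\label{eq:CT}
  C^\mu_{N,m}=t^{s/2}\,T^d_s(m),\qquad
  T^d_s(m)=\big(2^m3^{d/2}\big)^\epsilon\Big(\frac32\Big)^pD^d_s(m),
\end{equation}
with
\begin{equation}\label{eq:D}
  D^d_s(m)=\det_{0\le i,j<p}\CT\big[X^{m+p+i}\,Y^\epsilon Z^dQ^j\big].
\end{equation}
The determinant is empty for $s=0$ and $s=1$, so that
\begin{equation}\label{eq:initial}
  T^d_0(m)=1,\qquad T^d_1(m)=2^m3^{d/2}.
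\end{equation}

\section{Recurrence relations and the product formula}\label{sec:rec}

In this section, we derive two recurrence relations for $T^d_s(m)$. We then check that the products in Theorem~\ref{thm:main} solve them.

\subsection{Two recurrence relations}

The first relation increases $d$. It uses only the identity $X=1+Z$.

\begin{proposition}\label{prop:bilinear}
For $s\ge0$, $m\ge1$ and $d\in\{0,1\}$, we have
\begin{equation}\label{eq:bilinear}
  T^{d+1}_s(m)\,T^d_{s+2}(m)
  =T^{d+1}_s(m+1)\,T^d_{s+2}(m-1)+T^d_s(m+1)\,T^{d+1}_{s+2}(m-1).
\end{equation}
\end{proposition}

\begin{proof}
The prefactors in \eqref{eq:CT} are the same for the three products, so we may replace $T$ by $D$. For $p=0$, the relation follows at once from $X=1+Z$. For $p\ge1$, we identify a polynomial $g(X)$ with the row vector $\big(\CT[X^{m+p}Y^\epsilon Z^dQ^jg]\big)_{j=0}^p$. Let $e=(0,\dots,0,1)$, and let $B$ stand for the $p-1$ rows $XZ,\dots,X^{p-1}Z$. We denote determinants by listing their rows. Row operations based on $X^{i+1}=X^i+X^iZ$ give
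\begin{align*}
  D^{d+1}_s(m)&=|Z,B,e|, & D^d_{s+2}(m)&=|X,B,X^pZ|,\\
  D^{d+1}_s(m+1)&=|B,X^pZ,e|, & D^d_{s+2}(m-1)&=|X,Z,B|,\\
  D^d_s(m+1)&=|X,B,e|, & D^{d+1}_{s+2}(m-1)&=|Z,B,X^pZ|.
\end{align*}
The claim is now the three-term Pl\"ucker relation for the rows $X,Z,X^pZ,e$, with the common rows~$B$.
\end{proof}

The second relation returns from $d=2$ to $d=0$. We use the convention $0!!=(-1)!!=1$.

\begin{proposition}\label{prop:parts}
For $s,m\ge0$, we have
\begin{equation}\label{eq:parts}
  T^0_{s+1}(m)=\frac{(s+2m)!!\,(s-1)!!}{(s+m)!}\,T^2_s(m).
\end{equation}
\end{proposition}

\begin{proof}
Let $\partial=u\frac{\mathrm d}{\mathrm du}$. We have $\CT[\partial g]=0$ for each Laurent polynomial $g$, which allows us to integrate by parts. The functions $\xi=u-u^{-1}$ and $\rho=\xi\,(2X+1)/(2X)$ satisfy
\[
  \xi^2=X(X-4),\quad \rho^2=Q,\quad 2\xi\rho=-Y,\qquad
  \partial X=\xi,\quad\partial\xi=X-2,\quad\partial\rho=Z^2/X.
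\]
We set $k=m+p$. Below, $l\ge k$ and $0\le j<p$, so all the constant terms are those of Laurent polynomials.

First, let $s=2p$. We have
\[
  \CT[X^lYQ^j]=-\frac2{l+1}\CT\big[\partial(X^{l+1})\,\rho^{2j+1}\big]
  =\frac{2(2j+1)}{l+1}\CT[X^lZ^2Q^j].
\]
The two matrices thus differ only by row and column factors:
\begin{equation}\label{eq:parts1}
  D^0_{2p+1}(m)=\frac{2^p(2p-1)!!\,k!}{(k+p)!}\,D^2_{2p}(m).
\end{equation}

Second, let $s=2p+1$. The rows of $D^0_{2p+2}(m)$ involve the powers $X^{k+1},\dots,X^{k+p+1}$. Since $\partial(\xi X^{l+1})=(l+2)X^{l+2}-(4l+6)X^{l+1}$, we may replace $X^{l+2}$ by $\partial(\xi X^{l+1})/(l+2)$ for $l=k,\dots,k+p-1$. The only non-zero entry left in the first column is the top one, $\CT[X^{k+1}]=\binom{2k+2}{k+1}$. In the complementary minor, we use
\[
  \CT\big[\partial(\xi X^{l+1})\,Q^{j+1}\big]
  =-\CT\big[\xi X^{l+1}\,\partial(\rho^{2j+2})\big]=(j+1)\CT[X^lYZ^2Q^j].
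\]
This gives
\begin{equation}\label{eq:parts2}
  D^0_{2p+2}(m)=\binom{2k+2}{k+1}\frac{p!\,(k+1)!}{(k+p+1)!}\,D^2_{2p+1}(m).
\end{equation}
Passing from $D$ to $T$ multiplies the coefficients in \eqref{eq:parts1} and \eqref{eq:parts2} by $2^m$ and $2^{-m-1}$, respectively. Both relations then take the form \eqref{eq:parts}.
\end{proof}

\subsection{Proof of the theorem}

\paragraph{A uniform expression for the products.} We define
\[
  h_k(x)=\prod_{j=0}^k(x+2j-k),\qquad S_m(x)=\prod_{k=0}^{m-1}h_k(x),\qquad
  b^d_k=\frac{h_k(2k+1+d)}{3^{d/2}\,2^k\,h_k(k+1)},
\]
as well as
\[
  A_{2n}=3^{n/2}\prod_{\ell=0}^{n-1}\frac{(3\ell+1)!}{(n+\ell)!},\qquad
  A_{2n+1}=\prod_{\ell=0}^n\frac{(3\ell)!}{(n+\ell)!}.
\]
We have $b^0_k=b^2_k$, because $h_k(2k+3)=3h_k(2k+1)$. By \eqref{eq:CT}, the three formulas \eqref{eq:main} thus follow if we show that $T^d_s(m)$ equals the positive number
\begin{equation}\label{eq:F}
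  F^d_s(m)=A_N\,\frac{S_m(r)}{S_m(N)}\prod_{k=0}^{m-1}b^d_k,
  \qquad r=s+m\ge1,\qquad N=2r-1+d.
\end{equation}
We check that $F$ satisfies \eqref{eq:initial}, \eqref{eq:bilinear} and \eqref{eq:parts}. For integers $x>k$, we have $h_k(x)=(x+k)!!/(x-k-2)!!$. The definitions then give, for integers $x\ge m$,
\begin{equation}\label{eq:ratios}
  \frac{S_m(x+1)}{S_m(x)}=\frac{(x+m)!!\,(x-m-1)!!}{x!},\qquad
  \frac{A_{N+2}}{A_N}=3^{d/2}\,\frac{(N+r+1)!\,(N-r)!}{N!\,(N+1)!}.
\end{equation}

\paragraph{The initial values.} We have $F^d_1(0)=A_{1+d}=3^{d/2}$ and, for $r\ge1$,
\[
  \frac{F^d_0(r)}{F^d_1(r-1)}=b^d_{r-1}\frac{h_{r-1}(r)}{h_{r-1}(N)}=\frac1{2^{r-1}3^{d/2}},
  \qquad
  \frac{F^d_1(r)}{F^d_0(r)}=\frac{A_{N+2}\,S_r(r+1)\,S_r(N)}{A_N\,S_r(r)\,S_r(N+2)}=2^r3^{d/2}.
\]
Hence $F$ satisfies \eqref{eq:initial}.

\paragraph{The recurrence relations.} The numbers $F^0_{s+1}(m)$ and $F^2_s(m)$ have the same $N$. Their ratio is $S_m(s+m+1)/S_m(s+m)$, which is the coefficient in \eqref{eq:parts}.

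For \eqref{eq:bilinear}, we set $r=s+m+1$ and $N=2r-1+d$, and divide each term on the right-hand side by the left-hand side. The four factors of \eqref{eq:F} contribute as follows, for $d\in\{0,1\}$. The factors $A_N$ and $S_m(r)$ give, in both terms,
\[
  \frac{A_NA_{N+1}}{A_{N-1}A_{N+2}}=\frac{2N(N+1)}{\sqrt3\,r\,(3N+1+d)},\qquad
  \frac{S_{m+1}(r)S_{m-1}(r)}{S_m(r-1)S_m(r+1)}=r.
\]
The other two factors give, in the first and second term respectively,
\begin{align*}
  \frac{S_m(N-1)S_m(N+2)}{S_{m+1}(N+1)S_{m-1}(N)}&=\frac{N-m}{N(N+1)},
  &\frac{b^{d+1}_m}{b^d_{m-1}}&=\frac{\sqrt3\,(3m+2-d)}{2(2m+1)},\\
  \frac{S_m(N-1)S_m(N+2)}{S_{m+1}(N)S_{m-1}(N+1)}&=\frac{N+m+1}{N(N+1)},
  &\frac{b^d_m}{b^{d+1}_{m-1}}&=\frac{\sqrt3\,(3m+1+d)}{2(2m+1)}.
\end{align*}
The relation \eqref{eq:bilinear} for $F$ therefore reduces to the identity
\begin{equation}
  (3m+2-d)(N-m)+(3m+1+d)(N+m+1)=(2m+1)(3N+1+d).
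\end{equation}

\paragraph{The induction.} We have $T^d_s=F^d_s$ for $s=0,1$. Suppose that this equality holds for the indices $s$ and $s+1$, for all $d$ and $m$. Then \eqref{eq:parts} gives $T^0_{s+2}=F^0_{s+2}$. Next, we solve \eqref{eq:bilinear} for $T^{d+1}_{s+2}(m-1)$, whose coefficient $T^d_s(m+1)=F^d_s(m+1)$ is positive. For $d=0$ we obtain $T^1_{s+2}=F^1_{s+2}$, and then for $d=1$ we obtain $T^2_{s+2}=F^2_{s+2}$. Theorem~\ref{thm:main} follows.\qed

\section{Conclusion}\label{sec:conclusion}

We derived the product formulas of \cite{MHC} from one determinant and two recurrence relations. The determinant arises because the sum over the components groups the variables in pairs $(u,u^{-1})$, and the interaction between two pairs is a product of two Vandermonde factors.

The recurrence \eqref{eq:bilinear} relates the overlaps of chains of four consecutive lengths. For example, for $s=2$, $m=1$ and $d=0$, it states that
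\[
  |C^0_{6,1}|\,C^+_{9,1}=|C^0_{8,2}|\,C^+_{7,0}+C^+_{7,2}\,|C^0_{8,0}|,
  \qquad\text{or}\qquad 21\cdot990=75\cdot126+30\cdot378 .
\]
All its terms are positive and all its coefficients equal one. This suggests looking for a bijective explanation in terms of alternating sign matrices or plane partitions.

\appendix

\section{The components of the groundstates}\label{app}

In this appendix, we prove Proposition~\ref{prop:components}. The integral below, and the idea of comparing the formulas for the up and down spins, go back to \cite{RSZ,ZD}.

Let $w=w_d$, and let $\varphi$ be the vector with the components $[u^k]G$, where $G=G_r[w]$. We set $c=w'(0)$, so that $c+\bar c=d$. With $v=(v_1,\dots,v_{r-1})$ and $G'=G_{r-1}[(1+u)w](v)$, we have the expansions
\begin{subequations}\label{eq:expansions}
\begin{align}
  G(x,v)&=v_1\cdots v_{r-1}\,G'\,
  \Big(1+x\Big(c+\sum_j\Big(\frac{v_j}{1+v_j}-\frac1{v_j}\Big)\Big)+O(x^2)\Big),\\
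  G(v,x)&=t\,x^{N-1}\,G'\,
  \Big(1+\frac1x\Big(\bar c+\sum_j\Big(\frac1{1+v_j}-v_j\Big)\Big)+O(x^{-2})\Big).
\end{align}
\end{subequations}

\paragraph{Spin reversal.} Let $\tilde w=(1+u+u^2)/w$, and let $\tilde\varphi$ be the vector on $N$ sites defined in the same way by $G_{N-r}[\tilde w]$. We claim that
\begin{equation}\label{eq:reversal}
  \varphi_\alpha=t^{N-r}\tilde\varphi_{\bar\alpha},
\end{equation}
where $\bar\alpha$ is the configuration $\alpha$ with all spins reversed. Set $\ell(x,y)=1+y+xy$ and take small, distinct, non-zero numbers $z_1,\dots,z_N$. If $\alpha$ has its up spins at $a_1<\dots<a_r$, we define
\[
  \Phi_\alpha=\prod_{i<j}\ell(z_i,z_j)\oint_{|u_b|=1}
  \frac{G(u_1,\dots,u_r)}{\prod_{b=1}^r\big(\prod_{i\le a_b}(u_b-z_i)\prod_{i\ge a_b}\ell(u_b,z_i)\big)}
  \prod_{b=1}^r\frac{\mathrm du_b}{2\pi\ir}.
\]
This tends to $\varphi_\alpha$ as all $z_i\to0$. We define $\tilde\Phi$ likewise from $G_{N-r}[\tilde w]$.

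First, we compute two components. Let $\Pi_k=\prod_{i<j\le k}\ell(z_i,z_j)\prod_{k<i<j}\ell(z_i,z_j)$. We have
\begin{equation}\label{eq:extreme}
  \Phi_{\up\cdots\up\dn\cdots\dn}=\frac{\Pi_r}{\prod_{i\le r}\tilde w(z_i)},\qquad
  \Phi_{\dn\cdots\dn\up\cdots\up}=\frac{t^r\,\Pi_{N-r}}{\prod_{i>N-r}\tilde w(z_i)}.
\end{equation}
For the first formula, we take the residues inside the contours for $u_1,\dots,u_r$ in turn. Because of the Vandermonde factor, only $u_b=z_b$ contributes. In particular, $\varphi$ is correctly normalised. For the second formula, we note that the integrand is $O(u_b^{-2})$ at infinity and take the residues outside the contours, for $u_r,\dots,u_1$ in turn. Only $u_b=z^*_{a_b}$ contributes, where $x^*=-1-1/x$. The residue is simplified with $w(x^*)=t(-x)^{-d}w(x)$ and
\[
  y^*-x^*=\frac{y-x}{xy},\quad \ell(x^*,y^*)=\frac{\ell(x,y)}{xy},\quad
  y^*-x=-\frac{\ell(x,y)}y,\quad \ell(x^*,y)=-\frac{y-x}x .
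\]
The powers of the $z_i$ cancel because $N=2r-1+d$. The same formulas hold for $\tilde\Phi$, with $r,t,\tilde w$ replaced by $N-r,t^{-1},w$.

Second, we consider opposite spins on two adjacent sites, with parameters $x$ and $y$. Let $u$ be the integration variable of the up spin. Up to a common factor that is symmetric in $x$ and $y$, the integrands for $\up\dn$ and $\dn\up$ are $\ell(x,y)(u-y)$ and $\ell(x,y)\ell(u,x)$. Comparing these linear functions of $u$, we find
\begin{subequations}
\begin{align}
  (y-x)\Phi_{\dn\up}(x,y)&=\ell(x,y)\Phi_{\up\dn}(y,x)-\ell(x,x)\Phi_{\up\dn}(x,y),\label{eq:move1}\\
  (y-x)\Phi_{\up\dn}(x,y)&=\ell(x,y)\Phi_{\dn\up}(y,x)-\ell(y,y)\Phi_{\dn\up}(x,y).\label{eq:move2}
\end{align}
\end{subequations}
Equation \eqref{eq:move1} determines $\Phi$ from its component $\up\cdots\up\dn\cdots\dn$. By \eqref{eq:move2} for $\tilde\Phi$, the vector with the components
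\[
  t^{N-r}\,\tilde\Phi_{\bar\alpha}\prod_{i:\,\alpha_i=\dn}\ell(z_i,z_i)\Big/\prod_{i=1}^N\tilde w(z_i)
\]
also satisfies \eqref{eq:move1}. By \eqref{eq:extreme}, its component $\up\cdots\up\dn\cdots\dn$ agrees with that of $\Phi$. It is therefore equal to $\Phi$, and the limit $z_i\to0$ gives \eqref{eq:reversal}.

\paragraph{Translation invariance.} The leading terms of \eqref{eq:expansions} show that $\varphi_{\beta\up}=t\,\varphi_{\up\beta}$ for each configuration $\beta$ of $N-1$ spins. The same relation for $\tilde\varphi$, combined with \eqref{eq:reversal}, gives $\varphi_{\beta\dn}=t^{-1}\varphi_{\dn\beta}$. Thus $\varphi$ is invariant under the twisted translation, namely $\eE^{\ir\phi\sigma^z_N}$ followed by a cyclic shift to the right. This operator commutes with $H$. It is therefore enough to check the equation $H\varphi=-\frac{3N}4\varphi$ on the configurations $\alpha=\up\beta\dn$.

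\paragraph{The eigenvalue equation.} Let $0=k_1<\dots<k_r\le N-2$ be the exponents of such a configuration, and let $\nu$ be the number of indices with $k_{i+1}=k_i+1$. By \eqref{eq:H}, we must show that
\begin{equation}\label{eq:EV}
  \sum_{\alpha'}\varphi_{\alpha'}+t^{-2}\varphi_{\dn\beta\up}=(N-r+\nu)\,\varphi_\alpha,
\end{equation}
where $\alpha'$ runs over the exchanges of opposite spins on the bonds $(1,2),\dots,(N-1,N)$. We write $g(k)=[u^k]G$ for arbitrary $k\in\mathbb Z^r$. The polynomial $(1+u_i+u_iu_{i+1})G$ is antisymmetric in $u_i$ and $u_{i+1}$. Its diagonal coefficients vanish, so that
\[
  g(\dots,j,j,\dots)+g(\dots,j+1,j+1,\dots)=-g(\dots,j,j+1,\dots).
\]
With the unit vectors $e_i$ of $\mathbb Z^r$, equation \eqref{eq:EV} is therefore equivalent to
\[
  \sum_{i=1}^r\big(g(k+e_i)+g(k-e_i)\big)+t^{-1}\varphi_{\beta\up\dn}=(N-r)\,g(k).
\]
Here $g(k-e_1)=0$, and $g(k)$ is the coefficient of $v_1^{k_2-1}\cdots v_{r-1}^{k_r-1}$ in $G'$. We read off $g(k+e_1)$ and $\varphi_{\beta\up\dn}$ from the subleading terms of \eqref{eq:expansions}. The left-hand side is then the coefficient of the same monomial in
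\[
  G'\bigg(c+\bar c+\sum_{j=1}^{r-1}\Big[\Big(v_j+\frac1{v_j}\Big)
  +\Big(\frac{v_j}{1+v_j}-\frac1{v_j}\Big)+\Big(\frac1{1+v_j}-v_j\Big)\Big]\bigg)
  =(d+r-1)\,G'.
\]
Since $d+r-1=N-r$, this proves \eqref{eq:EV}, and hence $\varphi=\psi^\mu_N$.\qed

\end{document}
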